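\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}{Example}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bE}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\Ran}{Ran}

\begin{document}

\title[On the Speed of Propagation]{On the Speed of Propagation in Quantum Oscillator Systems with Arbitrary Anharmonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Lieb-Robinson bound with a linear light cone for lattices of quantum oscillators with an arbitrary on-site potential, in states of bounded energy above the ground state. Neither the velocity nor any other constant depends on the potential. The same holds for sigma models and lattice gauge theories, uniformly in the coupling. Consequently, the continuum limits of these models have a strict light cone, however the bare couplings are tuned. We also obtain a $W^*$-dynamical system in their infinite volume ground states.
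\end{abstract}

\maketitle

\section{Introduction}

A finite system of quantum oscillators, with one coordinate $q_x\in\bR^N$ at each site of a box $\Lambda\subset\bZ^d$, is described by a Hamiltonian such as
\begin{equation}\label{eq:model}
H=\sum_{x\in\Lambda}\Big(\frac12p_x^2+V(q_x)\Big)+\frac J2\sum_{\langle x,y\rangle}|q_x-q_y|^2 ,
\end{equation}
where the second sum is over nearest neighbor bonds. Observables evolve according to $\tau_t(A)=e^{itH}Ae^{-itH}$, and the Heisenberg equation for the positions is a discrete nonlinear wave equation,
\[
\partial_t^2q_x=J\sum_{y\sim x}(q_y-q_x)-\nabla V(q_x).
\]
For the classical wave equation in the continuum, the nonlinearity has no effect on the maximal speed of propagation. One therefore expects signals in the quantum lattice to travel at a speed of order $\sqrt J$ at most, whatever $V$ is. This expectation underlies the use of (\ref{eq:model}) as a regularization of quantum field theory. There $V$ is tuned with the lattice spacing, and the limit is supposed to be causal. In this paper we confirm the expectation for states of bounded energy above the ground state.

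The mathematical expression of a finite speed is a Lieb-Robinson bound \cite{LR}, which states that $[\tau_t(A),B]$ is small when the supports of $A$ and $B$ are much farther apart than $v|t|$. For bounded interactions the standard argument gives a velocity $v$ proportional to the norm of the interaction. Nachtergaele, Raz, Schlein and Sims \cite{NRSS} proved such bounds for harmonic lattices and a class of mild perturbations, and in \cite{NSSSZ} they were used to construct the infinite volume dynamics; see also \cite{ALN,Bu}. In these results $v$ grows with the size of the anharmonicity, and $V(q)=q^4$ is not allowed. Methods based on occupation numbers were later developed for Bose-Hubbard and related models \cite{KS21,KVS,Tong,YL}. The quartic lattice was treated very recently by Lemm and Siebert \cite{LS} and by Shang, Kim and Kuwahara \cite{SKK}. These works give light cones of radius about $t^3$ for states with bounded local energy moments, and \cite{SKK} gives radius $t\log^2t$ for suitable stationary states, including ground states. The constants depend on $V$.

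To pass to a continuum limit one needs a cone that is exactly linear, with a velocity that is uniform in the couplings. A logarithmic correction already produces an infinite speed as the lattice spacing tends to zero. Causality has been derived from Lieb-Robinson bounds for free fields \cite{MMST} and for spin systems \cite{Os}. For sigma models and gauge theories the interaction is bounded, but its norm in lattice units diverges at weak coupling, so the same difficulty arises.

Let $P_E$ be the projection onto energies at most $E$ above the ground state energy. For the model (\ref{eq:model}) with periodic boundary conditions, our main estimate, Theorem~\ref{thm:lr}, reads
\begin{equation}\label{eq:intro}
\big\|[\tau_t(\tilde A),\tilde B]\,P_E\big\|\le C\|A\|\|B\|\,(|X|+|Y|)\,e^{-r^{1/12}}
\qquad\mbox{if}\quad r\ge C(\sqrt J+E)|t| .
\end{equation}
Here $A$ and $B$ are any bounded observables supported in sets $X$ and $Y$ at distance greater than $r$. The tilde denotes a short time average, which leaves the matrix elements below energy $E$ unchanged. The constant $C$ depends only on $d$ and $N$. The potential $V$ is any locally integrable function that is bounded below. No smoothness, convexity or spectral gap is assumed, so critical points and phases with broken symmetry are included. The theorem also contains bounds for observables at a sharp time, and it covers anharmonic springs, sigma models, and the Kogut-Susskind gauge Hamiltonian \cite{KoS} at all couplings.

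The usual approach to an unbounded interaction is to truncate it \cite{KS21,LS,SKK}. The truncation level must then grow with the time and the accuracy, and this is the source of the logarithms. We truncate at a fixed level and correct the error exactly. The result, Theorem~\ref{thm:replace}, is a bounded and rapidly decaying interaction of strength $C(\sqrt J+E)$ whose dynamics \emph{coincides} with the true one on the range of $P_E$. The main step shows that a local observable which is small at low energy can be exchanged there for one that is small in norm. We iterate this step much as in the proof of Kadison's transitivity theorem \cite{Ka}. The idea of generating low energy dynamics by weaker terms of longer range is discussed in \cite{OYL}, and Hamiltonians that approximate the low energy spectrum are studied in \cite{AKL}. Our other tools are the time filters familiar from \cite{Ha}, Agmon's method \cite{Ag}, and the chessboard argument of \cite{FILS}. The last of these is what removes the dependence on $V$.

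The results have limitations. They concern bounded total energy, and so they say nothing about positive temperature. The order $\sqrt J$ is optimal, since it is the speed of sound for $V=0$, but we do not obtain the best constant, and the exponent $1/12$ has not been optimized. We do not know whether the term $E$ in the velocity is needed for harmonic springs.

Similar questions have a long history in classical mechanics, where propagation bounds with logarithmic corrections were proved for anharmonic lattices in equilibrium \cite{BCDM,MPPT}. Classical chains with anharmonic springs carry supersonic solitary waves \cite{FW}, so in the generality considered here one should expect the velocity to depend on the energy.

Section~\ref{sec:bounded} establishes a linear light cone for bounded interactions with stretched exponential decay. In Section~\ref{sec:lattice} we state our two assumptions, verify them in the examples, and derive a priori estimates. Section~\ref{sec:low} contains the construction of the bounded interaction and the Lieb-Robinson bound. These are applied to continuum limits in Section~\ref{sec:cont} and to the thermodynamic limit in Section~\ref{sec:exist}.

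\section{Bounded Interactions}\label{sec:bounded}

We begin with the class of systems to which the oscillator models will be reduced. Throughout, $\Lambda=(-L,L]^d\cap\bZ^d$, with $L\ge2$, is regarded as a torus with the $\ell^\infty$ distance. For $X\subset\Lambda$ we write $X^c=\Lambda\setminus X$ and
\[
X(r)=\{y\in\Lambda:\dist(y,X)\le r\},\qquad x(r)=\{x\}(r).
\]
Each site carries a separable Hilbert space $\cH_x$, and $\cA_X$ is the algebra of all bounded operators on $\cH_X=\bigotimes_{x\in X}\cH_x$, regarded as a subalgebra of $\cA_\Lambda$. Unless stated otherwise, $C$ denotes a constant that depends only on $d$ and may change from line to line, and ``large'' means larger than such a constant.

We will use three known facts. First, fix a unit vector at each site, and let $\bE_Z:\cA_\Lambda\to\cA_Z$ be the partial expectation in the corresponding product state on $Z^c$. These maps are contractions, and $\bE_Z\bE_{Z'}=\bE_{Z\cap Z'}$. By \cite{NSW}, see also \cite[Section 4]{NSY},
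\begin{equation}\label{eq:nsw}
\|A-\bE_ZA\|\le2\sup\big\{\|[A,B]\|:B\in\cA_{Z^c},\ \|B\|\le1\big\}.
\end{equation}

The second is the inequality behind all Lieb-Robinson bounds. Let $\alpha_t$ be the dynamics of $K_0+I$, where both terms are self-adjoint, $I$ is bounded, and the dynamics of $K_0$ leaves $\cA_Z$ invariant. Then
\begin{equation}\label{eq:basic}
\|[\alpha_t(D),A]\|\le2\|D\|\,\Big|\int_0^t\|[\alpha_s(I),A]\|\,ds\Big|\qquad\mbox{for }D\in\cA_Z,\ A\in\cA_{Z^c}.
\end{equation}
Indeed, with $U_t=e^{it(K_0+I)}e^{-itK_0}$, the left side is at most $2\|D\|\|U_t^*AU_t-A\|$, and $U_t'=i\alpha_t(I)U_t$ in the strong sense.

For the third, consider the dynamics $\alpha_t$ generated by
\begin{equation}\label{eq:bdham}
\sum_{x\in\Lambda}h_x+\sum_{x\in\Lambda}\sum_{n\ge1}\Psi_{x,n},\qquad \Psi_{x,n}=\Psi_{x,n}^*\in\cA_{x(n)},\qquad\|\Psi_{x,n}\|\le b\,e^{-n^{1/7}},
\end{equation}
where $h_x$ is any self-adjoint operator on $\cH_x$. For the decay function $F(r)=e^{-r^{1/8}}(1+r)^{-d-1}$, the terms with $y,z\in x(n)$ have total norm at most $CbF(\dist(y,z))$. Therefore \cite[Theorem 2.1]{NRSS}, which allows unbounded $h_x$, gives
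\begin{equation}\label{eq:crude}
\|[\alpha_t(A),B]\|\le C|X|\|A\|\|B\|\exp\big(Cb|t|-\dist(X,Y)^{1/8}\big)
\end{equation}
for $A\in\cA_X$ and $B\in\cA_Y$.

The light cone in (\ref{eq:crude}) is not linear. For spin systems, linear cones are known even under power law decay \cite{CL,KS20}. We give a short multiscale proof, in the spirit of \cite{KS20}, that applies in our setting.

\begin{thm}\label{thm:bounded}
Let $\alpha_t$ be the dynamics of (\ref{eq:bdham}). If $A\in\cA_X$ and $r\ge Cb|t|$, then
\[
\|\alpha_t(A)-\bE_{X(r)}\alpha_t(A)\|\le C|X|\|A\|\exp(-r^{1/11}/C).
\]
\end{thm}

\begin{proof}
Rescale time so that $b=1$. Let $\eta(T,R)$ be the supremum of $\|[\alpha_t(A),B]\|$ over $|t|\le T$, $x\in\Lambda$, and contractions $A\in\cA_{\{x\}}$ and $B\in\cA_{x(R)^c}$. We first claim that
\begin{equation}\label{eq:tensor}
\|\alpha_t(A)-\bE_Z\alpha_t(A)\|\le8|X|\,\eta(T,R)\,\|A\|\qquad\mbox{if }A\in\cA_X,\ X(R)\subset Z,\ |t|\le T.
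\end{equation}
Take a contraction $B\in\cA_{Z^c}$ and put $B'=\alpha_{-t}(B)$. By (\ref{eq:nsw}), $\|B'-\bE_{\{x\}^c}B'\|\le2\eta$ for each $x\in X$, and so $\|B'-\bE_{X^c}B'\|\le2|X|\eta$. Hence $\|[\alpha_t(A),B]\|\le4|X|\eta\|A\|$, and a second use of (\ref{eq:nsw}) gives (\ref{eq:tensor}).

Next we show that, for $T$ at least some large $T_0$ and $1\le w\le T^8$,
\begin{equation}\label{eq:step}
\eta(T,wT)\le e^{-T^{1/11}}\quad\Longrightarrow\quad\eta\big(T^{11},(1+2/T)wT^{11}\big)\le e^{-T}.
\end{equation}
Let $|t|\le T^{11}$, $m=\lceil T^{10}\rceil$, $s=t/m$, and $R=wT$. For $D\in\cA_{x(r)}$ with $r\le mT^9$, write
\[
\alpha_s(D)=\bE_{x(r+R)}\alpha_s(D)+\big(\bE_{x(r+T^9)}-\bE_{x(r+R)}\big)\alpha_s(D)+\big(1-\bE_{x(r+T^9)}\big)\alpha_s(D).
\]
By (\ref{eq:crude}), $\eta(T,T^9)\le e^{-2T}$. By (\ref{eq:tensor}), the three terms thus have norms at most $\|D\|$, $\delta\|D\|$ and $\delta'\|D\|$, where
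\[
\delta=16(2mT^9+1)^de^{-T^{1/11}},\qquad\delta'=8(2mT^9+1)^de^{-2T}.
\]
Starting from a contraction $A\in\cA_{\{x\}}$, we expand $\alpha_t(A)=\alpha_s^m(A)$ by applying this decomposition repeatedly. We stop expanding a term, and evolve it exactly from then on, as soon as it contains one step of the third kind or $n=\lceil T\rceil$ steps of the second kind. For large $T$ we have $m\delta\le e^{-2}$, and the stopped terms have total norm at most
\[
m\delta'(1+\delta)^m+(m\delta)^n\le\tfrac12e^{-T}.
\]
All other terms are supported within distance $mR+(n-1)T^9\le(1+2/T)wT^{11}$ of $x$. This proves (\ref{eq:step}).

The hypothesis of (\ref{eq:step}) holds with $w=T^8$ for every $T\ge T_0$. Any $T\ge T_0$ can be written as $T_1^{11^k}$ with $T_0\le T_1<T_0^{11}$ and $k\ge0$. Applying (\ref{eq:step}) $k$ times, we find $\eta(T,w_*T)\le e^{-T^{1/11}}$ with $w_*=2T_0^{88}$. Now use (\ref{eq:tensor}) with $T=r/w_*$. For $r<w_*T_0$ the assertion is trivial.
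\end{proof}

\section{The Anharmonic Lattice}\label{sec:lattice}

Only two properties of the oscillator system will be used. We state them in general and then check them for the models of interest.

\subsection{General assumptions}
Let $M$ be either $\bR^N$ or a compact submanifold of $\bR^N$ without boundary, and let $\cH_x=L^2(M)$. The on-site terms $h_x$ are copies of
\[
h=-\tfrac12\Delta_M+V,
\]
where $V$ is locally integrable and bounded below. We add a constant to $V$ so that $\inf\spec h=0$. To each unit cube $\square_x=x+\{0,1\}^d$ we associate a nonnegative $C^1$ function $\Phi_x$ of the variables $(q_y)_{y\in\square_x}$. These functions are translates of a single one. For $X\subset\Lambda$, set
\[
H_X=\sum_{x\in X}h_x+\sum_{x:\,\square_x\subset X}\Phi_x,\qquad e_X=\inf\spec H_X,\qquad H=H_\Lambda-e_\Lambda .
\]
We write $\tau_t$ for the dynamics of $H$, and $P_E$ for its spectral projection onto $[0,E]$.

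All sums are form sums, and $C_c^\infty$ is a form core for each of them. It follows that, if $R$ is a function with $0\le R\le\sum_x\Phi_x$ and $u\in D(H)\cap D(R)$, then $u$ is in the domain of the Schr\"odinger operator $H-R$, and $(H-R)u=Hu-Ru$. We use this without comment.

Our assumption is that there is a number $\kappa>0$ such that
\begin{equation}\label{eq:A}
|\nabla\Phi_x|\le\sqrt\kappa\,(\kappa+\Phi_x)
\end{equation}
and
\begin{equation}\label{eq:B}
\sum_{x\in S}\Phi_x\le H+\kappa|S|\qquad\mbox{for all }S\subset\Lambda .
\end{equation}
The second condition says that deleting $|S|$ interaction terms lowers the ground state energy by at most $\kappa|S|$. Both conditions persist when $\kappa$ is increased. After $M$ is dilated by $\sqrt\kappa$, the operator $H/\kappa$ has the same form as $H$ and satisfies them with $\kappa=1$.

\subsection{Two examples}

\begin{ex}[Crystals and sigma models]
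Let the interaction be $\sum_{\langle x,y\rangle}W(q_x-q_y)$, where $W\in C^1(\bR^N)$ is even and nonnegative, $W(0)=0$, and
\begin{equation}\label{eq:W}
|\nabla W|\le\sqrt\gamma\,(\gamma+W)
\end{equation}
for some $\gamma>0$. We let $\Phi_x$ be $2^{1-d}$ times the sum over the bonds of $\square_x$. Harmonic springs, $W(q)=J|q|^2/2$, satisfy (\ref{eq:W}) with $\gamma=\sqrt J$. For $M=\bR^N$ this is the model (\ref{eq:model}), and for a sphere of any radius it is the $O(N)$ sigma model. If a term $\lambda|q|^4$ with $\lambda\ge0$ is added to $W$, one may take $\gamma=C(\sqrt J+\lambda^{1/3})$.
\end{ex}

\begin{ex}[Gauge fields]
Let $d\ge2$, and let $G\subset U(n)$ be a compact connected Lie group, with the metric induced by the Hilbert-Schmidt norm $\|\cdot\|_2$. The Kogut-Susskind Hamiltonian with coupling $g>0$ is
\[
-\frac{g^2}2\sum_b\Delta_b+\frac1{2g^2}\sum_p\|1-U_p\|_2^2 .
\]
There is one variable $U_b\in G$ for each bond, and $U_p$ is the oriented product around the plaquette $p$. Attach to $x$ the $d$ variables $U_{(x,x+e_j)}/g$. Then $M=(g^{-1}G)^d$, $N=2dn^2$ and $V=0$. We let $\Phi_x$ be $2^{2-d}$ times the sum over the plaquettes of $\square_x$. The estimates below hold on the full Hilbert space, and in particular on gauge invariant vectors.
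\end{ex}

\begin{prop}\label{prop:ex}
There is a constant $C_{d,N}$, depending only on $d$ and $N$, such that (\ref{eq:A}) and (\ref{eq:B}) hold with $\kappa=C_{d,N}\gamma$ in Example 1 and with $\kappa=C_{d,N}$ in Example 2. In particular, $\kappa$ does not depend on $V$, $M$, $g$ or $L$.
\end{prop}

\begin{proof}
In Example 1, (\ref{eq:A}) is immediate from (\ref{eq:W}). In Example 2, the function $s_p=\|1-U_p\|_2/g$ is $1$-Lipschitz in each of its four variables $U_b/g$. Hence $|\nabla(s_p^2/2)|\le2s_p\le2(1+s_p^2/2)$, which gives (\ref{eq:A}). In this example we put $\gamma=1$. To obtain (\ref{eq:B}), let $\cE(S)=\inf\spec(H_\Lambda-\sum_{x\in S}\Phi_x)$. We will prove
\begin{equation}\label{eq:two}
e_\Lambda\le C_{d,N}\gamma|\Lambda|\qquad\mbox{and}\qquad\cE(S)\ge e_\Lambda-\frac{|S|}{|\Lambda|}e_\Lambda .
\end{equation}

Choose a unit vector $u\in C_c^\infty(M)$ with $\langle u,hu\rangle\le\gamma$. Choose also a real $\chi\in C_c^\infty(\bR^N)$, supported in a ball of radius $\gamma^{-1/2}$, with $\int\chi^2=1$ and $\int|\nabla\chi|^2\le C_N\gamma$. The functions $u_z=\chi(\cdot-z)u$ satisfy
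\[
\int_{\bR^N}\|u_z\|^2dz=1,\qquad\int_{\bR^N}\langle u_z,hu_z\rangle\,dz\le\gamma+\tfrac12C_N\gamma .
\]
One of them, after normalization, therefore has energy at most $(1+C_N/2)\gamma$. Place it at every site. In Example 1 we have $|q_x-q_y|\le2\gamma^{-1/2}$ on the support of this product, so that $W\le e^2\gamma$ by (\ref{eq:W}). In Example 2 we first apply a left translation, so that the support contains the identity, and then $s_p\le8$. This proves the first part of (\ref{eq:two}).

The second part is a chessboard estimate. Let $\zeta\in L^2(M)$ be strictly positive, and constant in Example 2. By the Feynman-Kac formula,
\[
Z_\beta(S):=\big\langle\zeta^{\otimes\Lambda},e^{-\beta(H_\Lambda-\sum_{x\in S}\Phi_x)}\zeta^{\otimes\Lambda}\big\rangle=\int\prod_{x\notin S}\exp\Big(-\int_0^\beta\Phi_x(q(s))\,ds\Big)\,d\mu(q).
\]
Here $\mu$ is a product of identical finite measures on paths, one for each site in Example 1 and one for each bond in Example 2. The semigroup preserves positivity, and the functions dominated by a multiple of $\zeta^{\otimes\Lambda}$ are dense. Hence $\cE(S)=-\lim_{\beta\to\infty}\beta^{-1}\log Z_\beta(S)$.

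Regard $S$ as a set of cubes. The lattice hyperplanes $x_j=k$ and $x_j=k+L$ divide the cubes into two halves, which are exchanged by a reflection. Let $S_+$ and $S_-$ consist of the part of $S$ in one half or the other, together with its mirror image. The reflection preserves $\mu$ and permutes the terms $\Phi_x$ as it permutes the cubes. In Example 2 it acts on reversed bonds by the isometry $U\mapsto U^{-1}$. Once the paths in the two hyperplanes are fixed, the integral factorizes over the two halves. The Cauchy-Schwarz inequality then gives $Z_\beta(S)^2\le Z_\beta(S_+)Z_\beta(S_-)$. Since $|S_+|+|S_-|=2|S|$, the function $f(S)=\cE(S)+|S|e_\Lambda/|\Lambda|$ satisfies
\[
2f(S)\ge f(S_+)+f(S_-).
\]
Thus, if $S$ minimizes $f$, so do $S_+$ and $S_-$. If a minimizer contains a rectangular box of cubes, reflection in a face of the box produces a minimizer containing a box that is twice as long, or that wraps around the torus, in that direction. By repeating this we see that either $\emptyset$ or $\Lambda$ is a minimizer. As $\cE(\Lambda)=0$, both have $f=e_\Lambda$, and (\ref{eq:two}) follows.
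\end{proof}

\subsection{A priori estimates}
In this subsection $\kappa=1$, and we put $\rho_x=(1+\Phi_x)^{1/2}$. The first lemma says that large values of $\Phi_x$ are unlikely in any solution of the Schr\"odinger equation that oscillates slowly in time. It is important that a source term is allowed.

\begin{lem}\label{lem:agmon}
Let $u:\bR\to\cH_\Lambda$ be bounded and continuous, with Fourier transform supported in $[-5,5]$. Suppose that $u(t)\in D(H)$ and $Hu(t)=iu'(t)+f(t)$ for all $t$. Then
\[
\sup_t\|e^{\rho_x}u(t)\|\le C\sup_t\|u(t)\|+\sup_t\|e^{\rho_x}f(t)\| .
\]
\end{lem}

\begin{proof}
Write $\rho=\rho_x$, $w=e^{\min(\rho,n)}$ and $m=\sup_t\|wu(t)\|<\infty$. We may assume that $\sup_t\|wf(t)\|\le m$. Bernstein's inequality gives $\|wu'(t)\|\le5m$, so that $\|wHu(t)\|\le6m$. By (\ref{eq:A}) we have $|\nabla w|\le\rho w/2$, and by (\ref{eq:B}) we have $H\ge\rho^2-2$. Therefore, at each time,
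\[
6m^2\ge\operatorname{Re}\langle w^2u,Hu\rangle=\|H^{1/2}wu\|^2-\tfrac12\big\||\nabla w|u\big\|^2\ge\tfrac78\|\rho wu\|^2-2m^2 .
\]
Thus $\|\rho wu\|\le4m$. Splitting according to whether $\rho\le8$, we find $\|wu\|\le e^8\|u\|+m/2$. Take the supremum over $t$ and let $n\to\infty$.
\end{proof}

The choice $u(t)=e^{-itH}\psi$ gives the first of the two bounds
\begin{equation}\label{eq:tail}
\|e^{\rho_x}P_5\|\le C,\qquad(\Phi_x-\lambda)_+\le3e^{-\sqrt\lambda/2}e^{\rho_x}\quad(\lambda\ge0).
\end{equation}
The second is elementary. Next we bound the energy of a subsystem.

\begin{lem}\label{lem:sub}
For every $X\subset\Lambda$, both $\|(H_X-e_X)P_5\|$ and $\|(H_{X^c}-e_{X^c})P_5\|$ are at most $C|X|$.
\end{lem}

\begin{proof}
Let $S$ be the set of $x$ for which $\square_x$ meets both $X$ and $X^c$, so that $|S|\le2^d|X|$. Then
\begin{equation}\label{eq:split}
(H_X-e_X)+(H_{X^c}-e_{X^c})=H-\sum_{x\in S}\Phi_x+(e_\Lambda-e_X-e_{X^c}).
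\end{equation}
The last term lies in $[0,|S|]$, by $\Phi_x\ge0$ and (\ref{eq:B}). By (\ref{eq:tail}), the right side has norm at most $C|X|$ on $\Ran P_5$. The two operators on the left are nonnegative and commute, so each obeys the same bound.
\end{proof}

\section{The Dynamics at Bounded Energy}\label{sec:low}

We now assume (\ref{eq:A}) and (\ref{eq:B}) and compare $H$ with a Hamiltonian of the form (\ref{eq:bdham}). For a Schwartz function $\phi$, write $\hat\phi(\nu)=\int\phi(t)e^{i\nu t}dt$ and
\[
A(\phi)=\int\phi(t)\tau_t(A)\,dt,\qquad A^K(\phi)=\int\phi(t)e^{itK}Ae^{-itK}dt,
\]
where the integrals are taken in the strong sense. By the spectral theorem,
\begin{equation}\label{eq:transfer}
A(\phi)P_E=P_{E+\nu}A(\phi)P_E\qquad\mbox{if }\supp\hat\phi\subset[-\nu,\nu].
\end{equation}
We fix an even function $\varphi$ with $0\le\hat\varphi\le1$, $\hat\varphi=1$ on $[-1,1]$, $\supp\hat\varphi\subset[-2,2]$, and $|\varphi(t)|\le Ce^{-|t|^{3/4}}$. It suffices to take $\hat\varphi$ in a Gevrey class of order less than $4/3$. We set $\varphi_\nu(t)=\nu\varphi(\nu t)$.

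\subsection{Localizing a time average}
We start with a rough locality estimate. It makes no assumption on the energy that $A$ can inject. This matters because, for general $V$, even a smooth function of the positions excites high energies with an amplitude for which only a power law bound is available.

\begin{lem}\label{lem:local}
Let $\kappa=1$, let $\ell$ be large, and let $X\subset\Lambda$. There is a self-adjoint operator $K$ on $\cH_{X(\ell^6)}$, with $\|KP_5\|\le C\ell^{6d}|X|$, such that
\[
\big\|\big(A(\phi)-A^K(\phi)\big)P_3\big\|\le\|A\|\Big(|X|\,\|\phi\|_1e^{-\ell^{5/4}}+2\int_{|t|>\ell^2}|\phi(t)|\,dt\Big)
\]
for all $A\in\cA_X$ and all Schwartz functions $\phi$ with $\supp\hat\phi\subset[-2,2]$.
\end{lem}

\begin{proof}
Put $Y=X(\ell^6)$. Let $S$ be the set of $x$ for which $\square_x$ meets $Y$ but not $X$, so that $|S|\le C\ell^{6d}|X|$. Let $H'$ and $K$ be obtained from $H$ and $H_Y-e_Y$, respectively, by replacing $\Phi_x$ with $\min(\Phi_x,\ell^3)$ for $x\in S$. Thus
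\[
H'=H-R,\qquad R=\sum_{x\in S}(\Phi_x-\ell^3)_+ .
\]
The bound on $KP_5$ follows from Lemma~\ref{lem:sub} and (\ref{eq:tail}).

Normalize $\|A\|=\|\phi\|_1=1$, which implies $\|\phi\|_\infty\le1$. For a unit vector $\psi\in\Ran P_3$, define
\[
f(t)=\phi(t)Ae^{-itH}\psi,\qquad u(s)=\int_0^\infty e^{itH}f(s+t)\,dt .
\]
Both functions have Fourier transforms supported in $[-5,5]$, and $\|u(s)\|\le\int_s^\infty|\phi|$. An integration by parts shows that $u(s)\in D(H)$ and $Hu=iu'+if$. For $x\in S$ the operator $A$ commutes with $e^{\rho_x}$, and so $\|e^{\rho_x}f(t)\|\le C$. Lemma~\ref{lem:agmon} and (\ref{eq:tail}) now give, for all $s$,
\[
\|Ru(s)\|\le\epsilon,\qquad\|Re^{-isH}\psi\|\le\epsilon,\qquad\mbox{where }\epsilon=C|S|e^{-\ell^{3/2}/2}.
\]
The second bound implies $\|(e^{-isH}-e^{-isH'})\psi\|\le|s|\epsilon$. To use the first, we integrate
\[
\frac d{ds}\,e^{isH'}u(s)=-e^{isH'}\big(f(s)+iRu(s)\big)
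\]
over $[0,\ell^2]$. Together these yield
\begin{equation}\label{eq:half}
\Big\|\int_0^\infty\phi(t)\tau_t(A)\psi\,dt-\int_0^{\ell^2}\phi(t)e^{itH'}Ae^{-itH'}\psi\,dt\Big\|\le2\ell^2\epsilon+\int_{\ell^2}^\infty|\phi| .
\end{equation}
Negative times are treated in the same way, with $u(s)=-\int_{-\infty}^0e^{itH}f(s+t)\,dt$.

It remains to compare $H'$ with $K$. Up to a constant, $H'=K+H_{Y^c}+I$, where $I$ is the sum of the truncated terms whose cubes meet both $Y$ and $Y^c$. If $\alpha_t$ denotes the dynamics of $K$, Duhamel's formula gives
\begin{equation}\label{eq:duh}
\|e^{itH'}Ae^{-itH'}-\alpha_t(A)\|\le\ell^2\sup_{|s|\le\ell^2}\|[\alpha_s(I),A]\|\qquad\mbox{for }|t|\le\ell^2.
\end{equation}
A cube $Z$ that is disjoint from $X(1)$ meets at most $3^d$ interaction terms of $K$, and all of them are truncated. We can therefore apply (\ref{eq:basic}) to $Z$, with the sum of these terms as the bounded part. Starting from a term $D$ of $I$, this can be iterated $n=\lfloor\ell^6\rfloor-1$ times. For $|s|\le\ell^2$ we obtain
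\[
\|[\alpha_s(D),A]\|\le2\ell^3\frac{(2\cdot3^d\ell^5)^n}{n!}\le e^{-\ell^2}.
\]
Hence (\ref{eq:duh}) is at most $\ell^2|S|e^{-\ell^2}$. Combining this with (\ref{eq:half}), and restoring the times $|t|>\ell^2$ in $A^K(\phi)$, proves the lemma.
\end{proof}

\subsection{Observables that are small at low energy}
The following lemma is the main step. Its proof rests on one observation. If $D$ is small at low energy, then a long time average of $D^2$ is also small there, and it nearly conserves the energy. Its powers are therefore much smaller still, and so it is very unlikely to take a large value.

\begin{lem}\label{lem:key}
Let $\kappa=1$, let $\ell$ be large, and let $0\le E\le2$. Suppose that $D=D^*\in\cA_{x(\ell^6)}$ satisfies
\[
\|D\|\le\ell^3,\qquad\|DP_{E+\ell^{-1/2}}\|\le e^{-\ell}.
\]
Then there is $\Psi=\Psi^*\in\cA_{x(2\ell^6)}$ with
\[
\|\Psi\|\le e^{-\ell/10},\qquad\|(D-\Psi)P_E\|\le e^{-4\ell/3}.
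\]
\end{lem}

\begin{proof}
Put $\theta=\ell^{-1/2}$ and $\phi(t)=4\varphi(\theta t/40)^2/\varphi(0)^2$. Then $\phi\ge0$, $\phi\ge1$ on $[0,1]$, and
\[
\supp\hat\phi\subset[-\theta/10,\theta/10],\qquad\|\phi\|_1\le\ell,\qquad\int_{|t|>\ell^2}\phi\le e^{-\ell^{9/8}/C}.
\]
Let $K$ be the operator of Lemma~\ref{lem:local} for $X=x(\ell^6)$, and consider the nonnegative operators
\[
Q=(D^2)(\phi),\qquad Q'=(D^2)^K(\phi)\in\cA_{x(2\ell^6)} .
\]
Both have norm at most $\ell^7$, and $\|(Q-Q')P_3\|\le e^{-20\ell}$ by that lemma.

By (\ref{eq:transfer}), the range of $Q^jP_E$ lies in that of $P_{E+\theta}$ for $j\le8$. By hypothesis, $\|P_{E+\theta}QP_{E+\theta}\|\le\ell e^{-2\ell}$. Hence $\|Q^8P_E\|\le\ell^8e^{-16\ell}$. From the identity
\[
(Q')^8-Q^8=\sum_{j=0}^7(Q')^{7-j}(Q'-Q)Q^j
\]
we get $\|(Q')^8P_E\|\le2\ell^8e^{-16\ell}$. If $\Pi_1$ is the spectral projection of $Q'$ onto $[0,e^{-7\ell/4}]$, it follows that
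\begin{equation}\label{eq:pi1}
\|(1-\Pi_1)P_E\|\le e^{14\ell}\|(Q')^8P_E\|\le2\ell^8e^{-2\ell}.
\end{equation}

To return from the time average to $D$ itself, set
\[
\delta=e^{-3\ell/2},\qquad\Pi_2=\frac1\delta\int_0^\delta e^{-itK}dt,\qquad\Pi=\Pi_2\Pi_1 .
\]
For every vector $\xi$,
\[
\|D\Pi_2\xi\|^2\le\frac1\delta\int_0^\delta\|De^{-itK}\xi\|^2dt\le\frac1\delta\langle\xi,Q'\xi\rangle .
\]
Thus the contraction $\Pi\in\cA_{x(2\ell^6)}$ satisfies $\|D\Pi\|\le e^{-\ell/8}$. Moreover $\|(1-\Pi_2)P_E\|\le\delta\|KP_E\|$, which together with (\ref{eq:pi1}) gives $\|(1-\Pi)P_E\|\le\ell^Ce^{-3\ell/2}$. Define
\[
\Psi=D-(1-\Pi^*)D(1-\Pi)=\Pi^*D+D\Pi-\Pi^*D\Pi .
\]
The second expression shows that $\|\Psi\|\le3e^{-\ell/8}$, and the first that $\|(D-\Psi)P_E\|\le\ell^Ce^{-3\ell/2}$. For large $\ell$ these imply the stated bounds.
\end{proof}

\subsection{An equivalent bounded interaction}
Iterating Lemma~\ref{lem:key} removes the error altogether.

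\begin{thm}\label{thm:replace}
Assume (\ref{eq:A}) and (\ref{eq:B}), and let $E\ge0$. There are self-adjoint operators $\Psi_{x,n}\in\cA_{x(n)}$ such that
\[
\|\Psi_{x,n}\|\le C(\kappa+E)e^{-n^{1/7}}\qquad\mbox{and}\qquad\sum_{n\ge1}\Psi_{x,n}P_E=\Phi_xP_E .
\]
The Hamiltonian $H^E=\sum_xh_x+\sum_{x,n}\Psi_{x,n}-e_\Lambda$ satisfies
\begin{equation}\label{eq:exact}
e^{itH^E}P_E=e^{itH}P_E\qquad\mbox{for all }t\in\bR .
\end{equation}
For $n\le L-2$, the operator $\Psi_{x,n}$ is a translate of $\Psi_{0,n}$ and does not depend on $L$.
\end{thm}

\begin{proof}
Replace $\kappa$ by $\kappa+E$ and rescale. It then suffices to treat $\kappa=E=1$. Fix a large $\ell_0$ and put
\[
\ell_k=(5/4)^k\ell_0,\qquad E_k=1+\sum_{j\ge k}\ell_j^{-1/2}\le2,\qquad\Phi^{(k)}=\min(\Phi_x,25\ell_k^2).
\]
By (\ref{eq:tail}),
\begin{equation}\label{eq:levels}
\|(\Phi^{(k+1)}-\Phi^{(k)})P_2\|\le\|(\Phi_x-\Phi^{(k)})P_2\|\le e^{-2\ell_k}.
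\end{equation}
We construct self-adjoint $\Psi^{(k)}\in\cA_{x(2\ell_k^6)}$, with $\|\Psi^{(k)}\|\le e^{-\ell_k/10}$, in such a way that the remainders
\[
D_k=\Phi^{(k+1)}-\Phi^{(0)}-\sum_{j<k}\Psi^{(j)}\qquad\mbox{satisfy}\qquad\|D_kP_{E_k}\|\le e^{-\ell_k}.
\]
For $k=0$ this bound follows from (\ref{eq:levels}). Suppose that it holds for some $k$. Since $(5/4)^6>2$, we have $D_k\in\cA_{x(\ell_k^6)}$. Also $\|D_k\|\le25\ell_{k+1}^2+1\le\ell_k^3$. Lemma~\ref{lem:key}, applied to $D_k$ with $\ell=\ell_k$ and $E=E_{k+1}$, provides $\Psi^{(k)}$. Then
\[
D_{k+1}=(D_k-\Psi^{(k)})+(\Phi^{(k+2)}-\Phi^{(k+1)}),
\]
and so $\|D_{k+1}P_{E_{k+1}}\|\le e^{-4\ell_k/3}+e^{-2\ell_{k+1}}\le e^{-\ell_{k+1}}$. This completes the induction.

Letting $k\to\infty$ gives $\Phi_xP_1=(\Phi^{(0)}+\sum_k\Psi^{(k)})P_1$. Set $\Psi_{x,1}=\Phi^{(0)}$, set $\Psi_{x,n}=\Psi^{(k)}$ for $n=\lceil2\ell_k^6\rceil$, and let the other terms vanish. For these $n$ we have $\ell_k/10\ge n^{1/7}$, which gives the norm bound. The operators $H^E$ and $H$ agree on $\Ran P_1$. This subspace is invariant under $H$, and $H$ is bounded on it, so (\ref{eq:exact}) follows. Finally, $\Psi^{(k)}$ is given by an explicit formula involving only $D_k$, $\ell_k$ and the terms of the Hamiltonian inside $x(2\ell_k^6)$. This proves the last assertion.
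\end{proof}

\subsection{A Lieb-Robinson bound}
We can now state the main result. Given $E$, we write $\tilde A=A(\varphi_{\kappa+E})$. This average over times of order $1/(\kappa+E)$ satisfies $P_E\tilde AP_E=P_EAP_E$.

\begin{thm}\label{thm:lr}
There are constants $C_*$ and $C$, depending only on $d$, with the following property. Assume (\ref{eq:A}) and (\ref{eq:B}), let $E\ge0$, and set
\[
v=C_*(\kappa+E).
\]
Let $A\in\cA_X$ and $B\in\cA_Y$ be contractions, and let $r>0$ satisfy $r\ge v|t|$.
\begin{enumerate}
\item[(a)] There is a contraction $A_{t,r}\in\cA_{X(r)}$ such that
\[
\|P_E(\tau_t(A)-A_{t,r})P_E\|\le C|X|e^{-r^{1/12}}.
\]
\item[(b)] If $\dist(X,Y)>r$, then
\[
\|[\tau_t(\tilde A),\tilde B]P_E\|\le C(|X|+|Y|)e^{-r^{1/12}}.
\]
\item[(c)] If $\dist(X,Y)>r$, and $A$ and $B$ are Lipschitz functions of the positions with gradients bounded by $\Gamma$, then
\[
\|[\tau_t(A),B]P_E\|\le C|X|e^{-r^{1/12}}+C\,\Gamma\sqrt{|t|/r}.
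\]
\end{enumerate}
\end{thm}

Together with Proposition~\ref{prop:ex}, part (b) gives (\ref{eq:intro}). Part (c) applies to the Weyl operators $\exp(i\sum_xf(x)\cdot q_x)$ with $f$ real, whose gradient is bounded by $\|f\|_2$.

\begin{proof}
Write $\tau_t^E$ for the dynamics of $H^E$. By (\ref{eq:exact}), $P_E\tau_t(A)P_E=P_E\tau_t^E(A)P_E$. Thus (a) follows from Theorem~\ref{thm:bounded}, with $A_{t,r}=\bE_{X(r)}\tau_t^E(A)$.

For (b) we may again take $\kappa=1$, with $\tilde A=A(\varphi)$ and $P_E$ replaced by $P_1$. We may also assume that $r$ is large. Lemma~\ref{lem:local}, with $\ell=(r/4)^{1/6}$, gives $A'\in\cA_{X(r/4)}$ and $B'\in\cA_{Y(r/4)}$ of norm at most $C$, such that
\[
\|(\tilde A-A')P_3\|+\|(\tilde B-B')P_3\|\le\epsilon:=C(|X|+|Y|)e^{-\ell}.
\]
By (\ref{eq:transfer}), $\tilde A$ and $\tilde B$ raise the energy by at most $2$. Hence $\tau_t(\tilde A)P_3=\tau_t^5(\tilde A)P_3$, and this differs from $\tau_t^5(A')P_3$ by at most $\epsilon$. Both $\tilde B$ and $\tau_t(\tilde A)$ map $\Ran P_1$ into $\Ran P_3$. In each product we can therefore replace first the left and then the right factor, and we find
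\[
\|[\tau_t(\tilde A),\tilde B]P_1\|\le\|[\tau_t^5(A'),B']\|+C\epsilon .
\]
The supports of $A'$ and $B'$ are more than $r/2$ apart. If $C_*$ is large, Theorem~\ref{thm:bounded} bounds the last commutator by $Cr^d|X|\exp(-r^{1/11}/C)$. This proves (b).

For (c) we first show that, for all $\lambda>0$,
\begin{equation}\label{eq:leak}
\|(1-P_{2\lambda})AP_\lambda\|\le12\,\Gamma\lambda^{-1/2}.
\end{equation}
Let $f$ be the real or imaginary part of $A$. In the sense of forms,
\[
0\le e^{-isf}He^{isf}=H+s\,i[H,f]+\tfrac12s^2|\nabla f|^2 .
\]
The choice $s=\pm\sqrt\lambda/\Gamma$ gives $\pm i[H,f]\le\Gamma\lambda^{-1/2}(H+\lambda)$. With $R=(H+\lambda)^{-1}$ we conclude that $\|[f,R]\|\le\Gamma\lambda^{-3/2}$. The operator $Z=(1-P_{2\lambda})fP_\lambda$ therefore obeys
\[
\frac{\|Z\|}{2\lambda}-\frac{\|Z\|}{3\lambda}\le\|ZR-RZ\|\le\Gamma\lambda^{-3/2},
\]
and (\ref{eq:leak}) follows. The same bound holds for $B$.

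Now let $t\ne0$ and $\lambda=r/(C_*|t|)$, so that $\lambda\ge\kappa+E$. By (\ref{eq:exact}) and (\ref{eq:leak}),
\[
\|(\tau_t(A)-\tau_t^{4\lambda}(A))P_{2\lambda}\|\le2\|(1-P_{4\lambda})AP_{2\lambda}\|\le C\Gamma\lambda^{-1/2}.
\]
Using (\ref{eq:leak}) for $B$ as well, we obtain
\[
\|[\tau_t(A),B]P_\lambda\|\le\|[\tau_t^{4\lambda}(A),B]\|+C\Gamma\lambda^{-1/2}.
\]
Since $r=C_*\lambda|t|$, Theorem~\ref{thm:bounded} applies to the commutator on the right when $C_*$ is large.
\end{proof}

\section{Causality of Continuum Limits}\label{sec:cont}

We now place the sites at the points $ax$ and let the spacing $a$ tend to zero. The lattice Hamiltonian of a scalar field, with bare speed of light equal to one, is
\[
H_a=a^d\sum_x\Big(\frac12\pi_x^2+\frac12|\nabla_a\phi_x|^2+V_a(\phi_x)\Big).
\]
In the variables $q_x=a^{d/2}\phi_x$ this is (\ref{eq:model}) with $J=a^{-2}$. By Proposition~\ref{prop:ex}, it satisfies our assumptions with
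\begin{equation}\label{eq:scale}
\kappa=c/a,\qquad c=C_{d,N},
\end{equation}
for every choice of the potentials $V_a$. The same is true of sigma models with any radius, and of $a^{-1}$ times the Hamiltonian of Example 2 with any bare coupling $g(a)$.

By a \emph{lattice field} $O$ we mean a family of operators $O_{a,x}\in\cA_{x(R_a)}$, where $aR_a\to0$ and $\sup_x\|O_{a,x}\|$ grows at most like a power of $1/a$. This allows composite operators, small Wilson loops, and power law renormalization constants. For $f\in C_c^\infty(\bR\times\bR^d)$, put
\[
O_a(f)=a^d\sum_x\int f(t,ax)\,\tau_t(O_{a,x})\,dt .
\]
We call a quantity \emph{negligible} if it tends to zero faster than every power of $a$.

\begin{thm}\label{thm:cont}
Let $H_a$ be any family of Hamiltonians satisfying (\ref{eq:A}) and (\ref{eq:B}) with $\kappa=c/a$, on tori with $aL\to\infty$. Let $O$ and $O'$ be lattice fields, and suppose that
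\begin{equation}\label{eq:spacelike}
|y-y'|_\infty>4C_*c\,|t-t'|\qquad\mbox{for all }(t,y)\in\supp f,\ (t',y')\in\supp f' .
\end{equation}
Then $\|[O_a(f),O'_a(f')]P_{c/a}\|$ is negligible. Moreover, if $\Omega_a$ is a ground state of $H_a$, then a Wightman function
\[
\big\langle\Omega_a,O^1_a(f_1)\cdots O^n_a(f_n)\Omega_a\big\rangle
\]
changes by a negligible amount when two adjacent factors satisfying (\ref{eq:spacelike}) are exchanged. In particular, every limit of these functions as $a\to0$ satisfies local commutativity outside the cone of speed $4C_*c$.
\end{thm}

\begin{proof}
All moments of $\varphi$ of positive order vanish. Hence, if $\nu$ is a fixed positive multiple of $1/a$, convolution with $\varphi_\nu$ in time changes $f(\cdot,y)$ by a negligible amount in $L^1$, uniformly in $y$. It therefore changes $O_a(f)$ by a negligible amount in norm.

Take $E=c/a$. By what was just said, we may replace $O_{a,x}$ and $O'_{a,x'}$ by $\tilde O_{a,x}$ and $\tilde O'_{a,x'}$. By compactness, the left side of (\ref{eq:spacelike}) is at least some $\delta>0$. Consider a pair $(t,x)$, $(t',x')$ that contributes to the commutator. For small $a$, the supports of $O_{a,x}$ and $O'_{a,x'}$ are at distance greater than $r=|x-x'|_\infty/2$. Furthermore,
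\[
r\ge\frac\delta{2a}\qquad\mbox{and}\qquad r\ge\frac{2C_*c}a|t-t'|=v|t-t'| .
\]
Theorem~\ref{thm:lr}(b) bounds the contribution by a power of $1/a$ times $\exp(-(\delta/2a)^{1/12})$. Summing and integrating proves the first claim.

For the second, convolve each $f_j$ with $\varphi_\nu$, where $\nu=c/(2na)$. By (\ref{eq:transfer}), any product of at most $n$ of the modified operators maps $\Omega_a$ into $\Ran P_{c/a}$. The original products thus do so up to a negligible error, and the first claim applies.
\end{proof}

\begin{rem}
The theorem does not assert that a limit exists or is nontrivial. If a limit is Lorentz covariant, then it is local with respect to its own light cone, because any two spacelike separated points can be brought to equal times.

Unbounded fields can be included by a cutoff. Suppose that $\langle\Omega_a,|q_x|^m\Omega_a\rangle\le C_ma^{-pm}$ for all $m$. By H\"older's inequality in the path integral, cutting off $q_x$ at $a^{-p-1}$ then changes every Euclidean correlation function by a negligible amount, and so it does not affect their limits.
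\end{rem}

\section{Existence of the Dynamics}\label{sec:exist}

Finally, we fix the lattice spacing and let $L\to\infty$. In \cite{NSSSZ} the dynamics is constructed in a representation of the harmonic system, and the representation of the interacting ground state is suggested for further study. Theorem~\ref{thm:replace} gives access to the latter.

Assume that (\ref{eq:A}) and (\ref{eq:B}) hold for all $L$ with the same $\kappa$, which we take to be $1$. Assume also that $h$ has compact resolvent, as it does when $M$ is compact or $V\to\infty$. Then $H$ has a ground state $\Omega_L$. By Lemma~\ref{lem:sub}, the expectation of $\sum_{x\in X}h_x$ in $\Omega_L$ is bounded uniformly in $L$, for each finite $X\subset\bZ^d$. Along a subsequence, which we now fix, all reduced density matrices therefore converge in trace norm. They define a state $\omega$ on the norm completion $\cA$ of $\bigcup_X\cA_X$. Let $(\cH_\omega,\pi,\Omega)$ be its GNS representation, and let $\cM=\pi(\cA)''$.

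For each $E$, Theorem~\ref{thm:replace} provides a translation invariant bounded interaction on $\bZ^d$. By \cite[Theorem 2.1]{NSSSZ}, this interaction and the $h_x$ generate a group of automorphisms $\alpha_t^E$ of $\cA$, obtained as a norm limit of finite volume dynamics. For local $A$ we also have $\tau_t^E(A)\to\alpha_t^E(A)$ in norm as $L\to\infty$. Indeed, the terms of $H^E$ inside a fixed box are eventually independent of $L$. By (\ref{eq:crude}) and Duhamel's formula, the effect of the other terms is small when the box is large, uniformly in $L$. In particular, $\alpha^E_t$ obeys the bound of Theorem~\ref{thm:bounded}.

\begin{thm}\label{thm:exist}
There is a self-adjoint operator $H_\omega\ge0$ on $\cH_\omega$, with $H_\omega\Omega=0$, such that $\alpha_t=e^{itH_\omega}(\cdot)e^{-itH_\omega}$ makes $\{\cM,\alpha_t\}$ a $W^*$-dynamical system. For all local $A_1,\dots,A_n$ and all times,
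\[
\lim_L\big\langle\Omega_L,\tau_{t_1}(A_1)\cdots\tau_{t_n}(A_n)\Omega_L\big\rangle=\big\langle\Omega,\alpha_{t_1}(\pi(A_1))\cdots\alpha_{t_n}(\pi(A_n))\Omega\big\rangle .
\]
For $A\in\cA$, the operators $\alpha_t(\pi(A))$ and $\pi(\alpha_t^E(A))$ have the same matrix elements in the spectral subspace of $H_\omega$ for $[0,E)$.
\end{thm}

\begin{proof}
For $\psi_L\in\cH_\Lambda$ and $\psi\in\cH_\omega$, write $\psi_L\to\psi$ if for each $\epsilon>0$ there is a local $A$ with
\[
\|\psi-\pi(A)\Omega\|\le\epsilon\qquad\mbox{and}\qquad\limsup_L\|\psi_L-A\Omega_L\|\le\epsilon .
\]
This convergence respects linear combinations, inner products, and the action of local observables. By a diagonal argument, every $\psi$ is such a limit. We claim that
\begin{equation}\label{eq:tight}
\psi_L\to\psi\quad\Longrightarrow\quad\lim_{E\to\infty}\limsup_L\|(1-P_E)\psi_L\|=0 .
\end{equation}
Since the reduced density matrices converge, it is enough to consider $\psi_L=A\Omega_L$ with $A=|f\rangle\langle g|\in\cA_X$ and $f,g\in C_c^\infty(M^X)$. By (\ref{eq:split}),
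\[
H\le(H_X-e_X)+(H_{X^c}-e_{X^c})+\sum_{x\in S}\Phi_x .
\]
The expectation of the first term in $A\Omega_L$ is bounded in terms of $f$ and $g$. The second term commutes with $A$ and is controlled by Lemma~\ref{lem:sub}. For the third, note that $1+\Phi_x$ changes by a bounded factor when the variables in $X$ move within a compact set. This follows from (\ref{eq:A}) if $M=\bR^N$, and is clear otherwise. Thus $A^*(1+\Phi_x)A\le C_{f,g}(1+\Phi_x)$, and (\ref{eq:B}) applies. The energy of $A\Omega_L$ is therefore bounded uniformly in $L$, which proves (\ref{eq:tight}).

Since $H^E\Omega_L=0$, the state $\omega$ is invariant under $\alpha_t^E$. So $U_t^E\pi(A)\Omega=\pi(\alpha_t^E(A))\Omega$ defines a unitary group, and $\psi_L\to\psi$ implies $e^{itH^E}\psi_L\to U_t^E\psi$. By (\ref{eq:exact}),
\[
\|(e^{itH}-e^{itH^E})\psi_L\|\le2\|(1-P_E)\psi_L\| .
\]
In view of (\ref{eq:tight}), $U_t^E$ converges strongly as $E\to\infty$ to a unitary group $U_t$, and $e^{itH}\psi_L\to U_t\psi$. This gives the convergence of the correlation functions. The estimate
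\[
\|(e^{itH}-1)\psi_L\|\le|t|E\|\psi_L\|+2\|(1-P_E)\psi_L\|
\]
shows that $U_t$ is strongly continuous, so that $U_t=e^{itH_\omega}$. The spectral measures of $H$ in the vectors $\psi_L$ converge weakly to that of $H_\omega$ in $\psi$, and hence $H_\omega\ge0$. Clearly $H_\omega\Omega=0$. Each $U_t^E$ normalizes $\cM$, and therefore so does $U_t$.

Lastly, let $\chi\in C_c^\infty((-\infty,E))$. Writing $\chi(H)$ as a Fourier integral and using the continuity estimate above, we find $\chi(H)\psi_L\to\chi(H_\omega)\psi$. Then (\ref{eq:exact}) gives $U_t\chi(H_\omega)=U_t^E\chi(H_\omega)$, which proves the final assertion.
\end{proof}

\end{document}
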